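\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\N}{{\mathcal N}}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{case}{Case}

\title{Why are $p$th powers close in the Nottingham group?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
\noindent
Keating determined the least possible depth of $g^pf^{-p}$ when
$f$ and $gf^{-1}$ are elements of the Nottingham group with
depths $k$ and $n\ge k$.  We give a short self-contained proof of
his theorem, over any commutative ring of prime characteristic
$p$.  Both the bound and its sharpness come from a calculation of
leading terms and the identity $[g^pf^{-p},f]=[g^p,fg^{-1}]$.
\end{abstract}

Fix a prime $p$ and a commutative ring $R$ with 1 of
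characteristic $p$.  The power series in $x+x^2R[[x]]$ form the
Nottingham group $\N(R)$ under the operation $(fg)(x)=f(g(x))$.
We write $f^j$ for a power in this group and $f(x)^j$ for a power
in the ring $R[[x]]$.  If $f(x)=x+ax^{k+1}+\cdots$ with
$a\not=0$, we call $D(f)=k$ the depth of $f$ and $a$ its leading
coefficient.  The identity element has depth $\infty$.
Substituting $f(x)$ for $x$ in $(gf^{-1})(x)-x$ gives
$g(x)-f(x)$, so these two series have the same lowest term.  In
particular,
\begin{equation} \label{dist}
D(gf^{-1})\ge n\quad\Longleftrightarrow\quad
g(x)\equiv f(x)\pmod{x^{n+1}}.
\end{equation}

Given integers $n\ge k\ge1$, let $k_0,r\in\{0,1,\dots,p-1\}$ be
the residues of $k$ and $2k-n$ modulo $p$, and put
\begin{equation} \label{edef}
e(k,n)=
\begin{cases}
\min\{k_0,r\}&\text{if $p\nmid k$,} \\
1&\text{if $p\mid k$, $p\mid n$, and $n>k$,} \\
0&\text{otherwise.}
\end{cases}
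\end{equation}
This is a compact form of the function defined in \cite{keat}.
We shall prove the main theorem of that paper:

\begin{theorem}[Keating] \label{main}
(a) If $f,g\in\N(R)$ satisfy $D(f)\ge k$ and $D(gf^{-1})\ge n$,
then
\begin{equation} \label{bound}
D(g^pf^{-p})\ge n+(p-1)k+e(k,n).
\end{equation}
(b) Equality holds in (\ref{bound}) for some $f,g\in\N(R)$ with
$D(f)=k$ and $D(gf^{-1})=n$.
\end{theorem}

The proof in \cite{keat} treats three ranges of $n$ separately.
For large $n$ it follows several coefficients of an iterated
commutator, by solving a two-variable recurrence and controlling
the denominators of the solution.  A periodicity argument then
transfers the result to intermediate $n$.  Keating also deduced a
bound for $p^m$th powers and asked whether it is sharp; for the
answer see Aslan and Heged\H{u}s \cite{ah}.

Our proof uses only leading terms.  Its starting point is that,
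with $[u,v]=uvu^{-1}v^{-1}$, every group satisfies
\begin{equation} \label{key}
[g^pf^{-p},f]=g^pfg^{-p}f^{-1}=[g^p,fg^{-1}].
\end{equation}
The right side has large depth, so $g^pf^{-p}$ nearly commutes
with $f$.  This forces its depth either to be large or to be
congruent to $k$ modulo $p$.  The two alternatives account for the
two entries of $\min\{k_0,r\}$.  The other ingredients are
familiar, and we prove and credit each of them where it appears.

We begin with the substitution operators, which York \cite{york}
used in matrix form.  For $f\in\N(R)$ and $j\ge1$ define
$R$-linear operators on $R[[x]]$ by
\begin{equation}
\Delta_f\,h(x)=h(f(x))-h(x),\qquad
\partial_j\,h(x)=x^{j+1}h'(x).
\end{equation}
Since $(I+\Delta_f)^p=I+\Delta_f^p$ in characteristic $p$, we have
\begin{equation} \label{frob}
f^p(x)=x+\Delta_f^p\,x.
\end{equation}
Let $W_j$ be the set of $R$-linear operators which map $x^iR[[x]]$
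into $x^{i+j}R[[x]]$ for every $i\ge0$.  Then $\partial_j\in W_j$
and $W_jW_l\subset W_{j+l}$.  Suppose that
$f(x)=x+ax^{k+1}+\cdots$ and $g(x)-f(x)=bx^{n+1}+\cdots$, where
$a$ and $b$ are allowed to be 0.  Then
$f(x)^i-x^i=iax^{i+k}+\cdots$ and
$g(x)^i-f(x)^i=ibx^{i+n}+\cdots$, and therefore
\begin{equation} \label{lead}
\Delta_f\equiv a\partial_k\pmod{W_{k+1}},\qquad
\Delta_g-\Delta_f\equiv b\partial_n\pmod{W_{n+1}}.
\end{equation}
We also note the relation
\begin{equation} \label{witt}
\partial_k\partial_j-\partial_j\partial_k=(j-k)\partial_{j+k}.
\end{equation}

The first lemma goes back to Jennings \cite{jen}; see also
\cite[Prop.\,1]{cam}.

\begin{lemma} \label{comm}
For $f,h\in\N(R)$ we have $D([f,h])\ge D(f)+D(h)$.  Equality holds
if $D(f)$ and $D(h)$ are finite and incongruent modulo $p$, and
one of the two leading coefficients is not a zero divisor.
\end{lemma}

\proof We may assume that $k=D(f)$ and $l=D(h)$ are finite.  Let
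$a$ and $b$ be the leading coefficients of $f$ and $h$.  By
(\ref{lead}) and (\ref{witt}),
\begin{equation}
f(h(x))-h(f(x))=(\Delta_h\Delta_f-\Delta_f\Delta_h)\,x
=(k-l)ab\,x^{k+l+1}+\cdots.
\end{equation}
Since $[f,h]=(fh)(hf)^{-1}$, both claims follow from (\ref{dist}).
\qed \medskip

The next bound is also known \cite[Th.\,6]{cam}.  We give the
argument found in \cite[Th.\,3.6]{ds}.  Our use of (\ref{key})
extends this argument from one element to two.

\begin{lemma} \label{power}
If $D(g)=k$ and the leading coefficient of $g$ is not a zero
divisor, then $D(g^p)\ge pk+k_0$.
\end{lemma}

\proof We have $D(g^p)\ge pk$ by (\ref{frob}) and (\ref{lead}).
As $g^p$ commutes with $g$, Lemma~\ref{comm} shows that $D(g^p)$
is either infinite or congruent to $k$ modulo $p$. \qed \medskip

The one calculation we need involves the product
\begin{equation}
c(k,n)=\prod_{j=0}^{p-2}\,(n-k+jk)\in\Fp,
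\end{equation}
which also occurs in \cite{keat}.  If $p\mid k$ then
$c(k,n)=n^{p-1}$.  If $p\nmid k$ and $n\equiv2k\pmod{p}$ then
$c(k,n)=(p-1)!\,k^{p-1}\not=0$.

\begin{lemma} \label{first}
Let $n\ge k$, $f(x)=x+ax^{k+1}+\cdots$, and
$g(x)-f(x)=bx^{n+1}+\cdots$, with $a,b\in R$ arbitrary.  Then
$D(g^pf^{-p})\ge n+(p-1)k$.  If $n>k$ then
\begin{equation} \label{coef}
g^p(x)-f^p(x)=c(k,n)\,a^{p-1}b\,x^{n+(p-1)k+1}+\cdots.
\end{equation}
\end{lemma}

\proof By (\ref{frob}), the series $g^p(x)-f^p(x)$ is the image of
$x$ under
\begin{equation} \label{tele}
\Delta_g^p-\Delta_f^p=\sum_{i=0}^{p-1}\,
\Delta_g^i\,(\Delta_g-\Delta_f)\,\Delta_f^{p-1-i}.
\end{equation}
By (\ref{lead}) every term lies in $W_{n+(p-1)k}$, which gives the
first claim.  If $n>k$ then $\Delta_f$ and $\Delta_g$ are both
congruent to $a\partial_k$ modulo $W_{k+1}$.  Hence, modulo
$W_{n+(p-1)k+1}$, the operator (\ref{tele}) is $a^{p-1}b$ times
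\begin{equation}
\sum_{i=0}^{p-1}\,\partial_k^i\,\partial_n\,\partial_k^{p-1-i}
=(\lambda-\rho)^{p-1}(\partial_n)=c(k,n)\,\partial_{n+(p-1)k}.
\end{equation}
Here $\lambda$ and $\rho$ denote the commuting operations of left
and right multiplication by $\partial_k$.  The first equality is
the standard identity
$\sum_iX^iY^{p-1-i}=(X^p-Y^p)/(X-Y)=(X-Y)^{p-1}$ in $\Fp[X,Y]$,
and the second is (\ref{witt}) applied $p-1$ times.  Evaluating at
$x$ gives (\ref{coef}). \qed \medskip

We can now prove Theorem~\ref{main}.  From here on we write
$N=n+(p-1)k$ and $e=e(k,n)$.

\begin{case} \label{case1}
Part (a) is true when $p\mid k$.
\end{case}

\proof Lemma~\ref{first} gives $D(g^pf^{-p})\ge N$, which is
enough unless $p\mid n$ and $n>k$.  In that event $c(k,n)=0$, so
(\ref{coef}) gives $D(g^pf^{-p})\ge N+1$. \qed

\begin{case} \label{case2}
Part (a) is true when $p\nmid k$.
\end{case}

\proof Replace $R$ by the polynomial ring $R[t]$, and add
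$tx^{k+1}$ to both $f(x)$ and $g(x)$.  The hypotheses still hold,
by (\ref{dist}), and the bound for the new pair gives the bound
for the old pair on setting $t=0$.  A monic polynomial is not a
zero divisor, so we may assume that $f$ and $g$ have depth exactly
$k$ and that their leading coefficients are not zero divisors.

Put $d=D(g^pf^{-p})$, which we may suppose is finite.  By
Lemma~\ref{first} we have $d\ge N$.  If $d\equiv k\pmod{p}$ then
$d-N\equiv2k-n\pmod{p}$, and so $d\ge N+r$.  If
$d\not\equiv k\pmod{p}$ then (\ref{key}) and Lemmas~\ref{comm} and
\ref{power} give
\begin{equation}
d+k=D([g^pf^{-p},f])=D([g^p,fg^{-1}])\ge(pk+k_0)+n,
\end{equation}
and so $d\ge N+k_0$.  Either way $d\ge N+\min\{k_0,r\}$. \qed
\medskip

For part (b) we construct examples with coefficients in
$\Fp\subset R$, so we may take $R=\Fp$.  The last step in the next
case is the device of \cite[Lemma~4]{keat}.

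\begin{case} \label{case3}
Part (b) is true when $p\mid k$, and when $p\nmid k$ and
$r\le k_0$.
\end{case}

\proof Let $f_1(x)=x+x^{k+1}$.  Suppose first that $p\mid k$ and
$n=k$.  Then $\partial_k^p\,x=x^{pk+1}$, so $D(f_1^p)=pk=N+e$ by
(\ref{frob}) and (\ref{lead}).  Thus we can take $f=f_1$ and
$g(x)=x$.

Otherwise put $m=n+e$.  If $p\mid k$ then $p\nmid m$, while if
$p\nmid k$ then $m=n+r\equiv2k\pmod{p}$.  In both situations $m>k$
and $c(k,m)\not=0$.  Setting $f_2(x)=f_1(x)+x^{m+1}$, we get from
(\ref{coef})
\begin{equation} \label{pair}
D(f_2^pf_1^{-p})=m+(p-1)k=N+e.
\end{equation}
If $e=0$ we take $f=f_1$ and $g=f_2$.  If $e>0$ let
$g(x)=f_1(x)+x^{n+1}$.  For $j=1,2$ we have $D(f_j)=k$ and
$D(gf_j^{-1})=n$, so $D(g^pf_j^{-p})\ge N+e$ by part (a).  By
(\ref{dist}) and (\ref{pair}) this inequality cannot be strict for
both values of $j$.  Hence $f=f_1$ or $f=f_2$ has the required
property. \qed

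\begin{case} \label{case4}
Part (b) is true when $p\nmid k$ and $r>k_0$.
\end{case}

\proof Here $e=k_0$.  Since $r\not=k_0$ we have
$n\not\equiv k\pmod{p}$, and in particular $n>k$.  As
$c(k,k+k_0)\not=0$, it follows from (\ref{coef}) that the $p$th
powers of the group elements $x+x^{k+1}$ and
$x+x^{k+1}+x^{k+k_0+1}$ differ in the coefficient of
$x^{pk+k_0+1}$.  By Lemma~\ref{power}, one of these two elements,
call it $g$, therefore satisfies $D(g^p)=pk+k_0$.

Let $f(x)=g(x)+x^{n+1}$, so that $D(f)=k$ and $D(gf^{-1})=n$.  The
depths of $g^p$ and $fg^{-1}$ are incongruent modulo $p$, so
(\ref{key}) and Lemma~\ref{comm} give
\begin{equation}
D(g^pf^{-p})+k\le D([g^pf^{-p},f])=D([g^p,fg^{-1}])=(pk+k_0)+n.
\end{equation}
Thus $D(g^pf^{-p})\le N+k_0$, and equality holds by part (a). \qed
\medskip

Cases \ref{case1} and \ref{case2} establish part (a) for every
$n\ge k\ge1$, and Cases \ref{case3} and \ref{case4} do the same
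for part (b).  The proof of Theorem~\ref{main} is complete.

\end{document}
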